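\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}

\begin{document}

\begin{center}
{\large\bf A short proof of the spectral decay estimate\\
for the sinc kernel operator.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}--- Bonami and Karoui proved that, for $c\le \pi n/2$,
the eigenvalue $\lambda_n(c)$ of the sinc kernel operator agrees with an
explicit expression in elliptic integrals, up to powers of $n$ and $c/(c+1)$.
We give a short and elementary proof. The quotient $(1-\lambda_n)/\lambda_n$ is
read off from one solution of the prolate equation on the imaginary axis, and
is then bounded on both sides by completing a square in a Riccati equation.
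No approximation of the eigenfunctions is needed, and one argument covers the
whole range of parameters. The error factor obtained is $240\,(n/c)^2$, which
stays bounded near the critical value $c=\pi n/2$.

\section{Introduction}

Fix a bandwidth $c>0$. The prolate spheroidal wave functions (PSWFs)
$\psi_{n,c}$, $n\ge0$, are the common eigenfunctions in $L^2([-1,1])$ of the
operators
$$
\mathcal F_cf(x)=\int_{-1}^1e^{icxt}f(t)\,dt,\qquad
\mathcal Q_cf(x)=\int_{-1}^1\frac{\sin c(x-t)}{\pi(x-t)}f(t)\,dt,
$$
$$
\mathcal L_cf=-\big((1-x^2)f'\big)'+c^2x^2f .
$$
The respective eigenvalues are written $\mu_n(c)$, $\lambda_n(c)$ and
$\chi_n(c)$, with $\lambda_n$ decreasing and $\chi_n$ increasing in $n$.
We use only the following classical facts about PSWFs, see \cite{SP,ORX}.
\begin{itemize}
\item The function $\psi=\psi_{n,c}$ is entire and real on $\R$. It has the
parity of $n$ and exactly $n$ zeros in $(-1,1)$. The identities
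$\mathcal F_c\psi=\mu_n\psi$ and $\mathcal L_c\psi=\chi_n\psi$ hold on
$\mathbb C$. Also $\psi(1)\neq0$, since otherwise the differential equation
would force all derivatives to vanish at $1$.
\item One has $0<\lambda_n<1$ and $\mu_n=i^n\sqrt{2\pi\lambda_n/c}$.
\item By the min-max principle, $\chi_n(c)$ is continuous in $c$ and
$\chi_n(c)\ge n(n+1)$.
\end{itemize}

Our subject is the size of $\lambda_n(c)$. Landau \cite{Landau} showed that the
sequence crosses the level $1/2$ near $n=2c/\pi$. Widom \cite{Widom} showed
that, for fixed $c$ and $n\to\infty$, it is equivalent to
$$
\lambda_n^W(c)=\left(\frac{ec}{4(n+\frac12)}\right)^{2n+1}.
$$
Bonami and Karoui found a formula that links these two regimes. Let $\E$ be the
complete elliptic integral of the second kind, let $\Phi:[0,1]\to[0,1]$ be the
inverse of $k\mapsto k/\E(k)$, and put
\begin{equation}\label{tilde}
\widetilde\lambda_n(c)=\frac12\exp\left(-\frac{\pi^2(n+\frac12)}2
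\int_{\Phi\left(\frac{2c}{\pi(n+1/2)}\right)}^1\frac{dt}{t\,\E(t)^2}\right).
\end{equation}
The main result of \cite{BK} (Theorem 2 there, see also \cite{BK17}) reads as
follows.

\begin{theoremA}
There are constants $\delta_1\ge1$ and $\delta_2,\delta_3\ge0$ such that,
whenever $n\ge3$ and $0<c\le\pi n/2$,
$$
\delta_1^{-1}n^{-\delta_2}\Big(\frac c{c+1}\Big)^{\delta_3}
\le\frac{\widetilde\lambda_n(c)}{\lambda_n(c)}\le
\delta_1n^{\delta_2}\Big(\frac c{c+1}\Big)^{-\delta_3}.
$$
\end{theoremA}

Their proof integrates the identity
$\partial_c\ln\lambda_n=2\psi_{n,c}(1)^2/c$, for normalized $\psi_{n,c}$,
starting from the point located by Landau's theorem. The value $\psi_{n,c}(1)$
comes from a uniform Bessel approximation of the PSWFs, proved in \cite{BK16}.
That approximation fails near $c=\pi n/2$, where a bound from \cite{BK14} is
used instead, and small values of $n$ need a third argument. The resulting
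exponent $\delta_2$ is in the hundreds. Later works such as \cite{BJK,KRD,KL}
give bounds of other forms for the eigenvalues or their counting function. We
know of no second proof of Theorem A.

The proof below uses none of these ingredients, and gives Theorem A with
$$\delta_1=240,\qquad \delta_2=\delta_3=2 .$$
The point is to study the prolate equation on the imaginary axis. There it has
no singular point, no turning point and no oscillation, so that two pointwise
inequalities replace the asymptotic analysis.

Several earlier ideas are close to this one. The exponent $S(\chi_n)$ defined
below occurs in an approximate formula of Rokhlin and Xiao \cite{RX}. It also
occurs in the upper bounds that Osipov \cite{Os2} derived, for even $n$, from
Legendre expansions. An approximation of the form
$\lambda_n\approx(1+e^{\pi b})^{-1}$ in the plunge region goes back to Slepian
\cite{Sl}, and Creagh and Gradoni \cite{CG} extended it by viewing $\lambda_n$
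as a tunnelling probability. Proposition \ref{exact} is a connection formula in
that spirit, and we claim no priority for it. The imaginary axis and Riccati's
equation have served numerical purposes in \cite{Br,RB}. Proposition
\ref{count} is known from \cite{Os1,BK16} and is proved again here. What we add
is the two-sided bound of Proposition \ref{riccati} and the resulting route to
Theorem A.

Section 2 locates $\chi_n(c)$ and rewrites \eqref{tilde}. Section 3 passes from
$\chi_n(c)$ to $\lambda_n(c)$ and ends with the quantitative form of Widom's
theorem. Once $n$ and $c$ are fixed, we write $\psi,\mu,\lambda,\chi$ without
indices.

\section{Elliptic integrals and the eigenvalues $\chi_n(c)$}

For $0<k<1$, let $k'=\sqrt{1-k^2}$ and
$$
\K(k)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}},\qquad
\E(k)=\int_0^{\pi/2}\sqrt{1-k^2\sin^2\theta}\,d\theta .
$$
We recall two derivatives and Legendre's relation
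\cite[\S19.4(i), \S19.7(i)]{DLMF}:
$$
\frac{d}{dk}\E(k)=\frac{\E(k)-\K(k)}k,\qquad
\frac d{dk}\big(\K(k')-\E(k')\big)=-\frac{\E(k')}k,
$$
$$
\E(k)\K(k')+\E(k')\K(k)-\K(k)\K(k')=\frac\pi2 .
$$
They give
\begin{equation}\label{legendre}
\frac{\K(k')-\E(k')}{\E(k)}=\frac\pi2\int_k^1\frac{dt}{t\,\E(t)^2},
\end{equation}
because both sides vanish at $k=1$ and have the same derivative.

For $X\ge c^2$ we set $k=c/\sqrt X$ and
$$
N(X)=\frac2\pi\int_0^1\sqrt{\frac{X-c^2x^2}{1-x^2}}\,dx,\qquad
S(X)=\int_0^\infty\left(\sqrt{\frac{X+c^2y^2}{1+y^2}}-c\right)dy\ \ge0 .
$$
The function $N(X)=\frac2\pi\sqrt X\,\E(k)$ increases continuously from
$2c/\pi$ to $\infty$. Since $1\le\E\le\pi/2$,
\begin{equation}\label{size}
N(X)\le\sqrt X\le\frac\pi2N(X).
\end{equation}
Differentiation under the integral sign gives
\begin{equation}\label{Nprime}
N'(X)=\frac{\K(k)}{\pi\sqrt X}\ge\frac1{2\sqrt X}\qquad(X>c^2),
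\end{equation}
\begin{equation}\label{Sprime}
S'(X)=\frac12\int_0^\infty\frac{dy}{\sqrt{(1+y^2)(X+c^2y^2)}}
\le\frac{2+\ln(\sqrt X/c)}{2\sqrt X}\qquad(X\ge c^2).
\end{equation}
For the last inequality, bound the integrand by
$X^{-1/2}\min\big(1,\frac1y,\frac1{ky^2}\big)$.

\begin{lemma}\label{rewrite}
Let $c\le\pi n/2$, and define $\widetilde\chi$ by
$N(\widetilde\chi)=n+\frac12$. Then
$\widetilde\lambda_n(c)=\frac12e^{-2S(\widetilde\chi)}$.
\end{lemma}

\begin{proof}
Put $y=\tan\theta$ and $D=\sqrt{1-k'^2\sin^2\theta}$. As
$D-k=O(\cos^2\theta)$, an integration by parts gives
$$
\frac{S(X)}{\sqrt X}=\int_0^{\pi/2}(D-k)\,d(\tan\theta)
=\int_0^{\pi/2}\frac{k'^2\sin^2\theta}{D}\,d\theta=\K(k')-\E(k').
$$
By \eqref{legendre}, $S(X)=\frac{\pi^2}4N(X)\int_k^1\frac{dt}{t\E(t)^2}$.
Moreover $k/\E(k)=2c/(\pi N(X))$. Take $X=\widetilde\chi$ and compare with
\eqref{tilde}.
\end{proof}

The next proposition says that $\chi_n$ is close to $\widetilde\chi$. Its lower
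bounds are due to Osipov \cite{Os1}. The upper bound is due to Bonami and
Karoui \cite{BK16}, whose use of Liouville's transformation and Sturm's theorem
we follow. Here both bounds come from the concavity of one function.

\begin{proposition}\label{count}
Let $n\ge1$ and $0<c\le\pi n/2$. Then $\chi_n\ge c^2$ and
$n\le N(\chi_n)\le n+1$.
\end{proposition}

\begin{proof}
We first prove the bounds on $N(\chi)$ for any $c$ such that $\chi\ge c^2$. Let
$$
p=1-x^2,\qquad r=\chi-c^2x^2\ge c^2p,\qquad m=(pr)^{1/4},\qquad
s=\int_0^x\sqrt{r/p}\,.
$$
As $x$ runs through $[-1,1]$, $s$ runs through $[-L,L]$, where
$2L=\pi N(\chi)$. A dot denotes $d/ds$. Direct differentiation gives
$\dot m=-xg/2$, where
$$
g=\frac{r+c^2p}{p^{1/4}r^{5/4}},\qquad
\frac{dg}{dx}=\frac x2\cdot\frac{(r-c^2p)^2+4c^4p^2}{p^{5/4}r^{9/4}} .
$$
So $xg$ is increasing and $\ddot m\le0$. In terms of $b=\dot m/m$, this says
that $\dot b+b^2\le0$, and a fortiori $\dot b-b^2\le0$.

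The equation $\mathcal L_c\psi=\chi\psi$ becomes
$\ddot\psi+2b\dot\psi+\psi=0$. Thus $U=m\psi$ and $V=m\dot\psi$ satisfy
$\dot U=V+bU$ and $\dot V=-U-bV$, whence
$$
\ddot U+(1-\dot b-b^2)\,U=0,\qquad \ddot V+(1+\dot b-b^2)\,V=0 .
$$
The first coefficient is at least $1$. By Sturm's comparison theorem, $U$
vanishes in every closed subinterval of $(-L,L)$ of length $\pi$. It has only
$n$ zeros in $(-L,L)$, so $2L\le(n+1)\pi$.

The second coefficient is at most $1$. The function $V=m\sqrt{p/r}\,\psi'$ is
continuous on $[-L,L]$ and has finitely many zeros. These include $\pm L$ and,
by Rolle's theorem, $n-1$ interior points. So $2L\ge n\pi$ follows if
consecutive zeros are at least $\pi$ apart. This is Sturm's theorem again, and
we recall the argument because $\pm L$ are singular. Suppose that, say, $V>0$
between two zeros $s_0\pm\ell$ with $\ell<\pi/2$, and let $\phi=\cos(s-s_0)$.
Between these zeros,
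$$
\frac d{ds}\Big(\phi^2\frac d{ds}\frac V\phi\Big)=\phi\,(\ddot V+V)\ge0 .
$$
Hence $V/\phi$ cannot rise from $0$ and then return to $0$, a contradiction.

Finally, suppose that $\chi_n(c)<c^2$. Since $\chi_n(\tau)>\tau^2$ for small
$\tau$, there is $\tau\in(0,c)$ with $\chi_n(\tau)=\tau^2$. The lower bound
just proved, applied at bandwidth $\tau$, gives $n\le2\tau/\pi<2c/\pi$. This is
excluded when $c\le\pi n/2$.
\end{proof}

\section{Two-sided decay estimates for the eigenvalues $\lambda_n(c)$}

We prove Theorem A in a sharper form.

\begin{theorem}\label{main}
For $n\ge1$ and $0<c\le\pi n/2$,
$$
\left|\ln\frac{\widetilde\lambda_n(c)}{\lambda_n(c)}\right|
\le4+2\ln\frac{\pi(n+1)}{2c}.
$$
\end{theorem}

For $n\ge3$ we have $n+1\le4n/3$, and $e^4(2\pi/3)^2<240$. Hence
\begin{equation}\label{240}
\frac1{240}\Big(\frac cn\Big)^2\le
\frac{\widetilde\lambda_n(c)}{\lambda_n(c)}\le240\Big(\frac nc\Big)^2 .
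\end{equation}
Since $c\ge c/(c+1)$, this contains Theorem A with the announced constants. It
also shows that \eqref{tilde} is correct within a constant factor when $c$ is
comparable to $n$, up to $c=\pi n/2$. In \cite{BK}, accuracy near this critical
value was observed only numerically.

\medskip
\noindent{\bf Outline of the proof.}
\smallskip

With $x=iy$, the equation $\mathcal L_c\psi=\chi\psi$ turns into
\begin{equation}\label{ode}
(Pu')'=Ru,\qquad P=1+y^2,\quad R=\chi+c^2y^2,\qquad y\in\R .
\end{equation}
In the first step we write down the solution that decays at $-\infty$, and find
the factor $(1-\lambda)/\lambda$ in its growth at $+\infty$. In the second step
we show that this factor is close to $e^{2S(\chi)}$. In the third step we
replace $\chi$ by $\widetilde\chi$.

\medskip
\noindent{\bf First step: an exact formula.}

\begin{proposition}\label{exact}
Equation \eqref{ode} has a solution $u$ such that $u>0$ and $u'>0$ on $\R$,
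$u'/u\to c$ as $y\to\pm\infty$, and
$$
\lim_{y\to+\infty}e^{-2cy}\frac{u(y)}{u(-y)}=\frac{1-\lambda}\lambda .
$$
\end{proposition}

\begin{proof}
Let $\kappa(\xi)=e^{c\xi}/\xi$ and consider
$$
v(y)=\int_{-1}^1\kappa(y+it)\psi(t)\,dt\quad(y\ne0),\qquad
w(y)=2\pi\psi(iy)=\frac{2\pi}\mu\int_{-1}^1e^{-cyt}\psi(t)\,dt .
$$
The function $w$ solves \eqref{ode}. So does $v$ on each half-line, by the
computation behind the commutation of $\mathcal Q_c$ and $\mathcal L_c$ in
\cite{SP}. Indeed, with $\xi=y+it$ and $\mathcal L_c$ acting on $t$,
$$
\big(\partial_yP\partial_y-c^2y^2-\mathcal L_c\big)\kappa(y+it)
=(y-it)\big(\xi\kappa''+2\kappa'-c^2\xi\kappa\big)=0,
$$
since $(\xi\kappa)''=c^2\xi\kappa$. Two integrations by parts then move
$\mathcal L_c$ onto $\psi$, and the factor $1-t^2$ removes the boundary terms.

We join the two half-lines by setting
$$f=-v\quad\text{for }y<0,\qquad f=w-v\quad\text{for }y>0 .$$
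To see that $f$ is smooth at $0$, write
$$
v(y)=2\arctan(1/y)\,\psi(iy)+H(y),\qquad
H(y)=\int_{-1}^1\frac{e^{c(y+it)}\psi(t)-\psi(iy)}{y+it}\,dt .
$$
The last numerator is entire in $(y,t)$ and vanishes when $t=iy$, so $H$ is
entire. For both signs of $y$ we get
$f(y)=(\pi+2\arctan y)\psi(iy)-H(y)$. Thus $f$ extends to a solution of
\eqref{ode} on $\R$.

Let $A=\mu\psi(1)=\int_{-1}^1e^{ict}\psi(t)\,dt\ne0$. Passing to the limit
under the integral sign for $v$, and integrating by parts for $w$, we find
\begin{align*}
ye^{-cy}\,(v,v')&\longrightarrow A\,(1,c)&&(y\to\pm\infty),\\
ye^{-cy}\,(w,w')&\longrightarrow\frac{2\pi\psi(-1)}{c\mu}\,(1,c)
=\frac A\lambda\,(1,c)&&(y\to+\infty).
\end{align*}
The equality uses $\psi(-1)=(-1)^n\psi(1)$ and $c\mu^2=(-1)^n2\pi\lambda$.
For the real solution $u=\operatorname{Re}(f/A)$, it follows that
$|y|e^{-cy}(u,u')$ tends to $(1,c)$ at $-\infty$ and to
$(\lambda^{-1}-1)(1,c)$ at $+\infty$. This gives the stated limits, and shows
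that $u$ and $u'$ are positive near $-\infty$. As
$(Puu')'=Pu'^2+Ru^2\ge0$, neither of them can vanish afterwards.
\end{proof}

\noindent{\bf Second step: the Riccati equation.}

\begin{proposition}\label{riccati}
If $\chi\ge c^2$, then
$$
\ln\frac{1-\lambda}\lambda=2S(\chi)+\mathcal E,\qquad
0\le\mathcal E\le2S'(\chi).
$$
\end{proposition}

\begin{proof}
With $u$ as above, put
$$
\sigma=\sqrt{\frac RP},\qquad
\beta=\big(\ln\sqrt{PR}\big)'=\frac yP+\frac{c^2y}R,\qquad
\rho=\frac{u'}{\sigma u}.
$$
By Proposition \ref{exact}, $\rho$ is positive, $\rho\to1$ at $\pm\infty$, and
$$
\int_{-Y}^Y\sigma(\rho-1)\,dy
=\ln\frac{u(Y)}{u(-Y)}-2cY-2\int_0^Y(\sigma-c)\,dy
\ \longrightarrow\ \mathcal E\qquad(Y\to\infty).
$$
Differentiating $Pu'=\sqrt{PR}\,\rho u$ gives the Riccati equation
$\rho'+\beta\rho=\sigma(1-\rho^2)$. We write it in two ways:
\begin{align*}
2\sigma(\rho-1)&=-\frac{\rho'}\rho-\beta+\frac{\sigma(\rho-1)^2}\rho
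\ \ge\ -\frac{\rho'}\rho-\beta,\\
2\sigma(\rho-1)&=-\rho'-\beta-\beta(\rho-1)-\sigma(\rho-1)^2
\ \le\ -\rho'-\beta+\frac{\beta^2}{4\sigma}.
\end{align*}
Integrate over $[-Y,Y]$. The function $\beta$ is odd, and the integrals of
$\rho'/\rho$ and $\rho'$ tend to $0$. Therefore
$$
0\le\mathcal E\le\int_0^\infty\frac{\beta^2}{4\sigma}\,dy .
$$
Since $R\ge c^2P$, we have $|\beta|\le2|y|/P\le2/\sqrt P$. The integrand is
thus at most $1/\sqrt{PR}$, whose integral is $2S'(\chi)$.
\end{proof}

\noindent{\bf Third step: proof of Theorem \ref{main}.}
\smallskip

By Proposition \ref{count}, $\chi\ge c^2$. So Proposition \ref{riccati}
applies, and shows in particular that $\lambda\le1/2$. Together with Lemma
\ref{rewrite}, it gives
\begin{equation}\label{three}
\ln\frac{\widetilde\lambda_n(c)}{\lambda_n(c)}
=2\big(S(\chi)-S(\widetilde\chi)\big)+\mathcal E-\ln\big(2(1-\lambda)\big).
\end{equation}
Let $M=2+\ln\frac{\pi(n+1)}{2c}\ge2$. Both $\chi$ and $\widetilde\chi$ lie in
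the interval where $n\le N(X)\le n+1$. On this interval, \eqref{size},
\eqref{Nprime} and \eqref{Sprime} give
$$
0\le S'(X)\le\frac M{2\sqrt X}\le MN'(X).
$$
Hence
$$
2|S(\chi)-S(\widetilde\chi)|\le2M\big|N(\chi)-n-\tfrac12\big|\le M,\qquad
0\le\mathcal E\le\frac M{\sqrt\chi}\le\frac Mn .
$$
Also $0\le\ln(2(1-\lambda))\le\ln2$. So \eqref{three} lies between $-M-\ln2$
and $M+M/n$, and its modulus is at most $2M$. Theorem \ref{main}, and with it
Theorem A, is proved. \qed

\bigskip

For completeness, we also recover the comparison with Widom's formula that
\cite{BK} draws from Theorem A.

\begin{corollary}
For $n\ge3$ and $0<c\le\pi n/2$,
$$
\frac1{480}\Big(\frac cn\Big)^2e^{-c^2/(n+\frac12)}\,\lambda_n^W(c)
\le\lambda_n(c)\le120\Big(\frac nc\Big)^2\lambda_n^W(c).
$$
\end{corollary}

\begin{proof}
For $0<k<1$, put $x=\pi k/(2\E(k))\ge k$ and
$$
h(x)=\frac{\pi^2}4\int_k^1\frac{dt}{t\,\E(t)^2}-\ln\frac4{ex}.
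$$
As $k\to0$ we have $\E(k)=\frac\pi2+O(k^2)$, $\E(k')\to1$ and
$\K(k')=\ln(4/k)+o(1)$, see \cite[\S19.12]{DLMF}. So $h(0+)=0$ by
\eqref{legendre}. From $d\ln x/dk=\K(k)/(k\E(k))$ we get
$$
xh'(x)=1-\frac{\pi^2}{4\E(k)\K(k)}.
$$
Now $\E(k)\K(k)\ge\pi^2/4$ by the Cauchy--Schwarz inequality, while
$\E(k)\le\pi/2$ and $\K(k)\le\pi/(2k')$. Thus
$0\le xh'(x)\le1-k'\le k^2\le x^2$, and $0\le h(x)\le x^2/2$. For
$x=c/(n+\frac12)$, formula \eqref{tilde} reads
$\widetilde\lambda_n(c)=\frac12\lambda_n^W(c)\,e^{-(2n+1)h(x)}$, and
\eqref{240} finishes the proof.
\end{proof}

In particular, given $c_0,C,\varepsilon>0$, the quotient
$\lambda_n(c)/(e^{\varepsilon n}\lambda_n^W(c))$ is bounded on the range
$c_0\le c\le C\sqrt n$, which is Theorem 1 of \cite{BK}. Indeed, the corollary
covers all but finitely many $n$. For the remaining ones, $\lambda_n(c)<1$ and
$\lambda_n^W(c)\ge\lambda_n^W(c_0)$.

\end{document}
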